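\documentclass[a4paper,aps,pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\sech}{\operatorname{sech}}

\begin{document}

\title{Breather creation by resonant collisions in a waveguide array with saturable nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a head-on collision of two breathers of the saturable discrete nonlinear Schr\"odinger equation can create new breathers. The result is asymptotic in the strong-coupling limit. It holds for resonant pairs of thrusts, which accumulate at every symmetric pair in the focusing band. The colliding breathers cross and emit a third pulse, which outruns them and whose profile we compute. There is an explicit, sharp threshold power $P_c$. Below it the pulse disperses, and between $(2N-1)^3P_c$ and $(2N+1)^3P_c$ it contains exactly $N$ solitons, whatever the relative phase. We control the pulse in the exact lattice solution for any prescribed number of its dispersion times.
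\end{abstract}

\maketitle

\section{Introduction}

Collisions in a Kerr medium cannot change the number of solitons, because the cubic Nonlinear Schr\"odinger (NLS) equation is integrable \cite{ZS}. Saturation removes this constraint, and both fusion and birth of solitons have been seen in photorefractive crystals \cite{KH}.

For waveguide arrays, modelled by discrete NLS (DNLS) equations, collisions have been explored by simulation. The cubic lattice was treated in \cite{PKMF}, and with unequal solitons in \cite{WA}. For the saturable lattice, Cuevas and Eilbeck \cite{CE} found fusion, reflection and, above thresholds in power and thrust, the creation of a third breather. They worked with symmetric collisions at one value, $\beta=2$, of the nonlinearity parameter, and proposed non-identical breathers and other values of $\beta$ for further study. Creation was later seen in Klein--Gordon chains too \cite{AR}.

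Rigorous descriptions of nonintegrable collisions are available for several continuous equations \cite{MM,AFS,Mou}. The closest to ours is due to Perelman \cite{Per}, who showed that a small NLS soliton hitting a large one splits into two waves, governed for a long time by the cubic NLS equation. We share with that work, and with \cite{HMZ}, the plan of following a short interaction by an integrable stage. There the outgoing waves are the reflected and transmitted parts of an incoming soliton. We know of no earlier proof of breather creation in a DNLS lattice, and of no formula for its threshold.

Our purpose is to give both. The new breathers are generated by wave mixing, at a wavenumber that neither incoming breather carries. The phase-matching condition has the form used for cascaded mixing in fibres \cite{EXM}, where collisions are also known to emit dispersive waves \cite{EGD}. Here it is met modulo the reciprocal lattice, and saturation lets the emitted wave become strong enough to trap itself. Our regime differs from that of \cite{CE}: $\beta$ is small, the thrusts are unequal, and the new breathers move.

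\section{Analytical results}

We study the equation
\begin{equation}\label{eq:dyn}
i\dot u_n+\Delta u_n-\beta f(u_n)=0,\qquad f(u)=\frac{u}{1+|u|^2},
\end{equation}
where $\Delta u_n=u_{n+1}-2u_n+u_{n-1}$. Since $f$ is $1$-Lipschitz, solutions are global in $\ell^2$, and they conserve the norm $\|\cdot\|$ of that space. The linear propagator $S(t)=e^{it\Delta}$ has dispersion relation $\omega(k)=2-2\cos k$.

A \emph{stationary breather} is a solution $e^{-i\nu t}\phi_n$ with $\phi\in\ell^2$ positive, nondecreasing for $n\le0$ and nonincreasing for $n\ge0$. We interpolate $\phi$ linearly between sites and put
\[
P=\|\phi\|^2,\qquad A=\phi_0,\qquad L=\nu^{-1/2},\qquad \ell=\log(1+A^2).
\]
Limits refer to $\beta\to0$. We consider \emph{saturated} breathers, meaning that $\beta^2\le\nu=o(\beta)$. As in \cite{CE}, two copies of $\phi$ are set in motion by thrusts. The initial condition is
\begin{equation}\label{eq:ic}
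u_n=\phi_{n-n_1}e^{iq_1n}+e^{i\vartheta}\phi_{n-n_2}e^{-iq_2n}.
\end{equation}

The thrusts $q_1,q_2\in(0,\pi/2)$ are required to satisfy, for an integer $m\ge1$,
\begin{equation}\label{eq:res}
(m+1)\cos q_1-m\cos q_2=\eps,\qquad (m+1)q_1+mq_2\equiv\arccos\eps\pmod{2\pi}.
\end{equation}
A solution $(q_1^0,q_2^0)$ with $\eps=0$ is called a \emph{resonant pair}. Such pairs are constructed in Sec.~\ref{sec:phase}, and they have $q_1^0>q_2^0$. The Jacobian of (\ref{eq:res}) is $-m(m+1)(\sin q_1+\sin q_2)\ne0$, so each pair continues to a solution $q_j(\eps)$ for small $\eps$. Set
\[
k_1=q_1,\quad k_2=-q_2,\quad k_3=\arccos\eps,\qquad \omega_j=\omega(k_j),\quad v_j=2\sin k_j .
\]

We choose the origins of time and of $n$ so that the free paths of the two centres cross at $t=0$, at a point $x_0\in[0,1)$. The initial time is then $-t_0$, with $t_0=(n_2-n_1)/(v_1-v_2)$. Undisturbed motion is described by
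\[
u^0=a_1e^{i\Theta_1}+a_2e^{i\Theta_2},\qquad a_j=\phi(n-x_0-v_jt),\qquad \Theta_j=k_jn-\omega_jt+\vartheta_j,
\]
where the constants $\vartheta_j$ make $u^0(-t_0)$ equal to the initial condition. Condition (\ref{eq:res}) says that $\Theta_3=(m+1)\Theta_1-m\Theta_2$ is the phase of a linear wave, with wavenumber $k_3$ and frequency $\omega_3$.

Let $\sigma_1=2-2\sin q_1^0$ and $\sigma_2=2+2\sin q_2^0$. The emitted pulse will have the profile
\begin{equation}\label{eq:G}
G(Y)=\int_{\mathbb R}\gamma(Y+\sigma_1s,Y+\sigma_2s)\,ds,\qquad
\gamma(x_1,x_2)=\frac{\cos^mx_2}{\cos^{m+1}x_1}\,\mathbf 1_{\{|x_1|<|x_2|<\pi/2\}} .
\end{equation}
With $K(z)$ the complete elliptic integral of the first kind and modulus $z$, define
\begin{equation}\label{eq:Pc}
K_m=\int_0^1z^mK(z)\,dz,\qquad
\kappa_c=\frac{\pi(\sin q_1^0+\sin q_2^0)}{4K_m},\qquad
P_c=\sqrt2\,\pi\kappa_c^3\,\frac{\eps^{3/2}}{\beta^2}\Big(\log\frac{\eps}{\beta}\Big)^{5/2}.
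\end{equation}
We also need the scales
\[
\Lambda=\eps L,\qquad t_1=\Lambda L\ell,\qquad t_*=\frac{L^2}{2\eps},\qquad
\delta=\frac1L\sqrt{\frac{2\eps}{\beta}},\qquad M=\delta^2L .
\]
In our regime $\Lambda\to\infty$, so the collision is long over at time $t_1$. The quantities $t_*\gg t_1$, $\delta$ and $M$ are the dispersion time, the amplitude scale and the power scale of the new pulse.

\begin{theorem}\label{th:1}
Fix a resonant pair, an exponent $32/51<\alpha<2/3$, and $p,T>0$. Let $\eps=\beta^\alpha$, and let $\phi$ be a saturated breather with $P/P_c\to p$. Let $u$ solve (\ref{eq:dyn}) with the data (\ref{eq:ic}), where $q_j=q_j(\eps)$. The following hold uniformly in $\vartheta$ and in $4L\le n_2-n_1\le\Lambda L$.

(i) The two breathers survive the collision: $\|u(t)-u^0(t)\|=o(\sqrt P)$ for $-t_0\le t\le t_1$.

(ii) A third pulse travels ahead of them. Its envelope
\[
\Psi(Y,t)=i(-1)^m\delta^{-1}e^{i\beta t-i\Theta_3}\,u_n(t),\qquad n=\lfloor v_3t+LY\rfloor,
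\]
satisfies
\begin{equation}\label{eq:conv}
\sup_{t_1\le t\le Tt_*}\big\|\Psi(\cdot,t)-\psi(\cdot,t/t_*)\big\|_{L^2(-\Lambda,\infty)}\to0,
\end{equation}
where $\psi$ solves
\begin{equation}\label{eq:nls}
i\psi_\tau+\tfrac12\psi_{YY}+|\psi|^2\psi=0,\qquad \psi(\cdot,0)=\kappa G,\qquad \kappa=p^{1/3}\kappa_c .
\end{equation}
\end{theorem}

Every $p>0$ occurs, as shown in Sec.~\ref{sec:shape}. As usual, the solitons contained in $\psi$ are counted by the eigenvalues $\zeta$, with $\operatorname{Im}\zeta>0$, of the Zakharov--Shabat system
\begin{equation}\label{eq:zs}
J_1'=-i\zeta J_1+\psi J_2,\qquad J_2'=-\bar\psi J_1+i\zeta J_2 .
\end{equation}

\begin{theorem}\label{th:2}
(a) If $p<1$, then $\psi$ contains no soliton, and $\|\psi(\cdot,\tau)\|_\infty\to0$ as $\tau\to\infty$.

(b) If $(2N-1)^3<p<(2N+1)^3$ with $N\ge1$, then $\psi$ contains exactly $N$ solitons. The eigenvalues are $i\eta_j$ with $\eta_1>\dots>\eta_N>0$. For every $\tau$, some interval of length $1/\eta_1$ carries $\int|\psi|^2\ge\eta_1/3$.

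(c) If $1<p<27$, there are real functions $Y_0(\tau)$ and $\theta(\tau)$ such that
\[
\sup_Y\big|\psi(Y,\tau)-2\eta_1e^{i\theta}\sech\big(2\eta_1(Y-Y_0)\big)\big|\to0\qquad\text{as }\tau\to\infty .
\]
\end{theorem}

The successive thresholds are thus in the ratio $1:27:125:\cdots$. The $N$ solitons have a common velocity and form a bound state. Since $T$ is arbitrary, the lattice pulse follows this behaviour for as many dispersion times as we wish, once $\beta$ is small enough.

In the proofs, constants may depend on the resonant pair and on $m,\alpha,p,T$. We write $a\sim b$ for $a/b\to1$. A quantity is \emph{negligible} if it is $O(\beta^j)$ for every $j$.

\section{High-power breathers}\label{sec:shape}

\begin{lemma}\label{lem:shape}
Site-centred and bond-centred breathers exist whenever $0<\nu<\beta\le1$. Saturated breathers have the following properties.

(a) $A\to\infty$, $A^2\sim\beta L^2\ell$, $|\phi'|\lesssim A/L$ and $|\Delta\phi_n|\lesssim\beta\min(\phi_n,1)$.

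(b) $\phi(Lx)/A\to\cos x\,\mathbf 1_{\{|x|<\pi/2\}}$ uniformly, and $P\sim\pi A^2L/2$.

(c) The points $x_-<x_+$ where $\phi=1$ are $O(L)$. Beyond them, $\phi(x)\lesssim e^{-\sqrt\beta|x-x_\pm|/2}$.

(d) For $1\le a\le4A$,
\[
\chi_a(x):=\min(\phi(x),1)\mathbf 1_{\{\phi(x)\le a\}}\lesssim\sum_\pm e^{-|x-x_\pm|/\mu(a)},\qquad
\mu(a)=\frac{2a}{\sqrt{\beta\log(1+a^2)}} .
\]
Moreover, $\mu(a)\lesssim a/\sqrt\beta$ and $\mu(a)\lesssim L(a/A)^{3/4}$.
\end{lemma}

\begin{proof}
The profile equation is $\Delta\phi=F(\phi)$, with $F(a)=\beta f(a)-\nu a$. Let $A_*$ be the positive zero of $F$.

\emph{Existence.} Solve the recurrence from $\phi_0=A>A_*$, with $\phi_{-1}=\phi_1$ or $\phi_{-1}=\phi_0$. Then $\phi_1<\phi_0$. At the first index $n\ge1$ where $0<\phi_n<\phi_{n-1}$ fails, either $\phi_n\le0$ (type I) or $\phi_n\ge\phi_{n-1}$ (type II). Both types are open in $A$, since equality at step $n$ forces the corresponding strict inequality at step $n+1$.

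As $A\to\infty$, the sequence $\phi/A$ tends to a cosine, which gives type I. As $A\downarrow A_*$, so does $(\phi-A_*)/(A-A_*)$, which gives type II. Hence some $A$ has neither type, and its sequence decreases to a zero of $F$. The limit is not $A_*$, because the sequence is concave while above $A_*$. It is therefore $0$, and the decay is exponential because $F'(0)>0$. Reflection gives the breather.

\emph{Shape.} Put $d_n=\phi_{n+1}-\phi_n$ and $D=\max|d_n|$. Summing $d_j^2-d_{j-1}^2=F(\phi_j)(d_j+d_{j-1})$ gives, for $n\le0$,
\begin{equation}\label{eq:first}
d_nd_{n-1}=\sum_{j<n}\big[F(\phi_j)+F(\phi_{j+1})\big]d_j=\beta\log(1+\phi_n^2)-\nu\phi_n^2+O(\beta D).
\end{equation}
Indeed, the trapezoidal rule is exact for the linear part of $F$, and $f$ has total variation $1$ on $[0,\infty)$. By reflection, the outer equality holds for all $n$.

From $\Delta\phi_0\le0$ we get $1+A^2\ge\beta/\nu\to\infty$ and $|d_0d_{-1}|\le\nu^2A^2$. So (\ref{eq:first}) yields $\nu A^2(1+O(\nu))=\beta\ell+O(\beta D)$. Since $|d_n-d_{n-1}|\le\beta+\nu A$, it also yields $D^2\lesssim\beta\ell+(\beta+\nu A)D$. Together these give $D\lesssim\sqrt{\beta\ell}$ and $\nu A^2\sim\beta\ell$. In particular $\nu A=o(\beta)$, and (a) follows. As $\nu\ge\beta^2$, we also have $\ell\lesssim\log(1/\beta)$ and $D\to0$.

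The functions $\phi(Lx)/A$ are uniformly Lipschitz and single-humped, with maximum $1$ at $0$. Where $\phi\ge\eta A$ with $\eta>0$ fixed, $\beta f(\phi)=o(\nu A)$. Any limit therefore solves $y''+y=0$ where it is positive. This identifies the limit in (b).

Where $1\le\phi_n\le A/2$, we have $\nu\phi_n^2\le(\frac14+o(1))\beta\log(1+\phi_n^2)$, because $a/\log(1+a)$ increases. By (\ref{eq:first}),
\[
|\phi_{n+1}-\phi_{n-1}|\ge2\sqrt{d_nd_{n-1}}\gtrsim\sqrt{\beta\log(1+\phi_n^2)} .
\]
Summing over dyadic ranges, only $O(\mu(a))$ sites have $1\le\phi_n\le a$ when $a\le A/2$. The same holds for larger $a$, since $\mu(A)\sim2L$ and only $O(L)$ sites have $\phi_n\ge A/2$. Where $\phi_n\le1$ we have $\Delta\phi_n\ge\beta\phi_n/3$, and the maximum principle gives the decay in (c). This proves (c), (d) and the formula for $P$.
\end{proof}

By the lemma, $P\sim\frac\pi2\beta L^3\ell\sim\frac\pi2A^3/\sqrt{\beta\ell}$. The hypothesis $P/P_c\to p$ is therefore equivalent to $L\sim\kappa\beta^{-1}\sqrt{2\eps\log(\eps/\beta)}$, which can be arranged by the choice of $\nu$. It implies $\ell\sim\log(\eps/\beta)$ and
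\begin{equation}\label{eq:kappa}
\beta L/A\sim\kappa\delta .
\end{equation}
Up to constants and powers of $\ell$, the scales are
\begin{equation}\label{eq:scales}
L\approx\beta^{\alpha/2-1},\quad \Lambda\approx\beta^{3\alpha/2-1},\quad
\delta\approx A/L\approx\beta^{1/2},\quad \beta t_1\approx\beta^{2\alpha-1},\quad t_*\approx\beta^{-2}.
\end{equation}
Note also that $t_0\lesssim\Lambda L=o(t_1)$ and $\beta\delta^2t_*=1$.

\section{Breather creation}

We now compute the emitted pulse. Expanding in the phase difference,
\begin{equation}\label{eq:harm}
f(u^0)=\sum_{l\in\mathbb Z}g_l(a_1,a_2)\,e^{i[(l+1)\Theta_1-l\Theta_2]},\qquad
g_l=\frac1{2\pi}\int_0^{2\pi}f(a_1+a_2e^{i\theta})e^{il\theta}\,d\theta .
\end{equation}
Write $\Gamma(t,n)=g_m(a_1,a_2)$ for the resonant coefficient, which is also defined for real $n$. Let $U(t)$ be the unitary group with symbol $e^{-it\Omega(\xi)}$, where $\Omega(\xi)=\omega(k_3+\xi)-\omega_3$. It propagates envelopes of $e^{i\Theta_3}$. The envelope produced by the resonant term is
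\[
B=-i\beta\int_{-t_0}^{t_1}U(t_1-t)\Gamma(t)\,dt .
\]
We measure the regularity of a sequence by $[z]=\max_{0\le j\le1/\eps}\|z_{\cdot+j}-z\|$. The average of $|e^{ij\xi}-1|^2$ over these $j$ is bounded below for $\eps/2\le|\xi|\le\pi$. Hence
\begin{equation}\label{eq:high}
\text{the part of $z$ with wavenumbers $|\xi|\ge\eps/2$ has norm $O([z])$.}
\end{equation}

\begin{lemma}\label{lem:B}
We have $i(-1)^m\delta^{-1}B_{\lfloor v_3t_1+LY\rfloor}\to\kappa G(Y)$ in $L^2(\mathbb R)$, and $[B]\lesssim\ell^2\Lambda^{-1/2}\sqrt M$.
\end{lemma}

\begin{proof}
\emph{The coefficient.} Put
\[
X=a_1^2-a_2^2-1,\quad Z=\sqrt{X^2+4a_1^2}=\sqrt{[1+(a_1-a_2)^2][1+(a_1+a_2)^2]},\quad
r=\frac{2a_1a_2}{1+a_1^2+a_2^2+Z}.
\]
The Poisson kernel gives $(1+|a_1+a_2e^{i\theta}|^2)^{-1}=Z^{-1}\sum_j(-r)^{|j|}e^{ij\theta}$. Therefore
\begin{equation}\label{eq:gm}
g_m=(-r)^m\,\frac{a_1-ra_2}{Z}=(-r)^m\,\frac{Z+X}{2a_1Z}.
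\end{equation}
The last fraction is at most $1/a_1$ if $X\ge0$, and at most $1/Z$ if $X<0$. Also $r\le\min(1,a_1,a_2,2a_1a_2)$. Thus
\begin{equation}\label{eq:gbound}
|g_m|\lesssim\frac{\min(a_1,1)\min(a_2,1)}{1+a_1+a_2}.
\end{equation}
In particular, $\Gamma$ is negligible outside a region $|t|,|n|\lesssim L$. For dyadic $a\ge2$, let $\Gamma_a$ be the part of $\Gamma$ where $a/2\le1+\max(a_1,a_2)<a$. It is bounded by $C/a$ times a product of two translates of $\chi_a$, moving at the different speeds $v_1$ and $v_2$. Lemma~\ref{lem:shape}(d) gives
\begin{equation}\label{eq:dyadic}
\int\|\Gamma_a\|\,dt\lesssim\frac{\mu(a)^{3/2}}a\lesssim\frac{L^{3/2}}A\Big(\frac aA\Big)^{1/8},\qquad
\int\|\Gamma_a\|_\infty\,dt\lesssim\frac{\mu(a)}a\lesssim\beta^{-1/2}.
\end{equation}

\emph{The limit.} We claim that
\begin{equation}\label{eq:srclim}
(-1)^mA\,\Gamma\big(Ls,\lfloor L(v_3s+Y)\rfloor\big)\to\gamma(Y+\sigma_1s,Y+\sigma_2s)\quad\text{in }L^1_sL^2_Y .
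\end{equation}
It suffices to consider bounded $s$ and $Y$. There $a_j/A$ converges uniformly to the truncated cosine $y_j$ of $Y+\sigma_js$. By (\ref{eq:gm}), $(-1)^mAg_m$ tends to $y_2^m/y_1^{m+1}$ if $y_1>y_2$, and to $0$ if $y_1<y_2$. On the set $\max(y_1,y_2)\ge\eta$, dominated convergence applies by (\ref{eq:gbound}). On its complement, the left side of (\ref{eq:srclim}) has norm $O(\eta^{1/8})$ by (\ref{eq:dyadic}), and so does the right side by Fatou's lemma. Letting $\eta\to0$ proves the claim.

The limit vanishes for $|s|>\pi/(\sigma_2-\sigma_1)$. Since $n_2-n_1\ge4L$, this whole range of $s$ is included in the integral defining $B$. By Taylor's formula, $U(t)$ acts on a smooth compactly supported function of $n/L$ as translation by $v_3t$, with relative error $O(t\eps L^{-2}+tL^{-3})$. This error tends to zero for $t\le2t_1$. Approximating the limit in (\ref{eq:srclim}) by such functions, and using unitarity and (\ref{eq:kappa}), we obtain the first assertion.

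\emph{Regularity.} The first and second derivatives of $f$ are $O((1+|u|^2)^{-1})$. Hence $|\partial g_m/\partial a_1|\lesssim1/Z$. Since $g_m$ vanishes at $a_2=0$, we also have $|\partial g_m/\partial a_1|\lesssim a_2/(1+a_1^2)$ for $a_2\le1$. So for $a_2\le A$,
\[
\int_0^\infty\Big|\frac{\partial g_m}{\partial a_1}\Big|\,da_1\lesssim\ell\,\frac{\min(a_2,1)}{1+a_2}.
\]
The same holds with the indices exchanged. Take $x-v_1t$ and $x-v_2t$ as variables, and recall that $\phi$ is monotone on each half-line. Using Lemma~\ref{lem:shape}(d) on each of the $O(\ell)$ dyadic ranges,
\[
\iint|\partial_x\Gamma(t,x)|\,dx\,dt\lesssim\ell\int\frac{\min(\phi,1)}{1+\phi}\,dx\lesssim\ell^2\beta^{-1/2}.
\]
Thus $\Gamma(t,\cdot+j)-\Gamma(t,\cdot)$ has norm $O(j\ell^2\beta^{-1/2})$ in $L^1_t\ell^1_n$. By (\ref{eq:dyadic}), it has norm $O(\ell\beta^{-1/2})$ in $L^1_t\ell^\infty_n$. Interpolation gives $[B]\lesssim\ell^{3/2}\sqrt{\beta/\eps}$. This is the stated bound, since $M\sim\beta L/(\kappa^2\ell)$.
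\end{proof}

Next we show that, to the accuracy needed, nothing else arrives at the front.

\begin{lemma}\label{lem:front}
For some fixed $c>0$,
\[
\big\|\mathbf 1_{\{n\ge(2-4c)t_1\}}u(t_1)-e^{i\Theta_3(t_1)}B\big\|=o(\Lambda^{-1/6}\sqrt M).
\]
\end{lemma}

\begin{proof}
A direct calculation gives
\[
(i\partial_t+\Delta)(a_je^{i\Theta_j})=e^{i\Theta_j}\big\{\cos k_j\,\Delta a_j+i\sin k_j\,[a_j(n+1)-a_j(n-1)-2\partial_na_j]\big\}.
\]
Both terms are bounded by neighbouring values of $|\Delta\phi|$, so they have norm $O(\beta\sqrt L)$. So does $\beta f(u^0)$. As $\beta t_1\to0$, Gronwall's inequality yields $\|u-u^0\|\lesssim\beta t_1\sqrt L$ on $[-t_0,t_1]$. This proves Theorem~\ref{th:1}(i), and also
\begin{equation}\label{eq:born}
u(t_1)=S(t_1+t_0)u(-t_0)-i\beta\int_{-t_0}^{t_1}S(t_1-t)f(u^0(t))\,dt+O\big((\beta t_1)^2\sqrt L\big).
\end{equation}

Let $\Pi$ be a fixed smooth Fourier cutoff, equal to $1$ near $k=\pi/2$. We take its support to avoid $q_1^0$ and $-q_2^0$, and so small that $|\omega(k)-2|\le(\omega_1-\omega_2)/4$ on it. Choose $c>0$ so that $\omega'\le2-6c$ on the support of $1-\Pi$. In particular $v_1\le2-6c$.

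Let $0\le t\le2t_1$ and $y=n-(2-6c)t\ge ct_1$. Repeated integration by parts bounds the kernel of $S(t)(1-\Pi)$ at $n$ by $C_jy^{-j}$, for every $j$. Up to a negligible tail, $u^0(t)$ and $f(u^0(t))$ are supported in $n\le(2-6c)t+O(\Lambda L)$. Hence the $1-\Pi$ parts of the first two terms of (\ref{eq:born}) are negligible on $n\ge(2-4c)t_1$.

We turn to the $\Pi$ parts. First, $\|\Pi u(-t_0)\|\lesssim\|\Delta\phi\|\lesssim\beta\sqrt L$. Next, Parseval's identity and Lemma~\ref{lem:shape} give
\[
\sum_l\|g_l\|^2\lesssim L,\qquad \sum_l\|\partial_tg_l\|^2\lesssim\sum_nd_n^2\le2DA\lesssim A^2/L .
\]
The $l$th term of (\ref{eq:harm}) has frequency $\omega_3+(l-m)(\omega_1-\omega_2)$. For $l\ne m$, this differs from $\omega(k)$ on the support of $\Pi$ by at least a constant times $|l-m|$. Integrate by parts once in $t$, and sum by the Cauchy--Schwarz inequality. The terms with $l\ne m$ then contribute $O(\beta\sqrt L+\beta t_1A/\sqrt L)$ in total.

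The term $l=m$ is $\Pi b$, with $b=e^{i\Theta_3(t_1)}B$. Let $\Pi'$ be a narrower fixed cutoff around $\pi/2$, with $\Pi\Pi'=\Pi'$ and $\omega'\ge2-c$ on its support. By (\ref{eq:high}), $\|b-\Pi'b\|\lesssim[B]$. Since $\Gamma$ lives in $|t|,|n|\lesssim L$, the same integration by parts in $k$ shows that $\Pi'b$ is negligible on $n<(2-4c)t_1$. So the restriction of $\Pi b$ to the front differs from $b$ by $O([B])$ and a negligible term.

By (\ref{eq:scales}), the errors divided by $\sqrt M$ are, up to logarithms,
\[
\beta^{4\alpha-5/2},\qquad\beta^{1/2},\qquad\beta^{2\alpha-1},\qquad\Lambda^{-1/2}.
\]
For $32/51<\alpha<2/3$, each is smaller than $\Lambda^{-1/6}\approx\beta^{1/6-\alpha/4}$ by a power of $\beta$.
\end{proof}

The initial power near $k=\pi/2$ is $O(\beta^2L)=o(M)$. The pulse is therefore produced by the collision and is not hidden in the data.

\section{Evolution after the collision}

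Let $\tilde u$ solve (\ref{eq:dyn}) with $\tilde u(t_1)=\mathbf 1_{\{n\ge(2-4c)t_1\}}u(t_1)$. We first follow this isolated pulse, and then show that the rest of the solution does not affect it.

\begin{lemma}\label{lem:nls}
The convergence (\ref{eq:conv}) holds, in $L^2(\mathbb R)$, with $\tilde u$ in place of $u$.
\end{lemma}

\begin{proof}
The envelope $z=i(-1)^me^{i\beta t-i\Theta_3}\tilde u$ solves
\begin{equation}\label{eq:env}
i\dot z_n+\eps\Delta z_n+\frac{iv_3}2(z_{n+1}-z_{n-1})+\beta\mathcal N(z_n)=0,\qquad
\mathcal N(z)=\frac{|z|^2z}{1+|z|^2}.
\end{equation}
Its linear part generates $U(t)$, and
\begin{equation}\label{eq:lip}
|\mathcal N(z)-\mathcal N(z')|\lesssim\min(1,|z|^2+|z'|^2)\,|z-z'| .
\end{equation}
By Lemmas~\ref{lem:B} and \ref{lem:front}, $\|z\|\lesssim\sqrt M$ and $\Lambda^{1/6}[z(t_1)]=o(\sqrt M)$.

The dispersion degenerates near $k_3$. In the spirit of \cite{HY}, we compensate by regularity, using the norm $\|g\|_*=\|g\|+\Lambda^{1/6}[g]$. By van der Corput's lemma, the kernel of $U(t)$ is $O(|t|^{-1/3})$ \cite{SK}. Restricted to $|\xi|\le\eps/2$, where $\Omega''\ge\eps$, it is $O(|\eps t|^{-1/2})$. The $TT^*$ argument and the Hardy--Littlewood--Sobolev inequality then give $\|Ug\|_{L^6_t\ell^\infty}\lesssim\|g\|$ in general, and $\|Ug\|_{L^4_t\ell^\infty}\lesssim\eps^{-1/4}\|g\|$ for the restricted wavenumbers. On an interval $I$ of length $\theta t_*$, with $\theta\le1$, H\"older's inequality and (\ref{eq:high}) yield
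\[
\beta\int_I\|U(t)g\|_\infty^2\,dt\lesssim\beta\Big(\frac{\theta t_*}{\eps}\Big)^{1/2}\|g\|^2+\beta(\theta t_*)^{2/3}[g]^2\lesssim\theta^{1/2}\,\frac{\|g\|_*^2}{M}.
\]

Set $Q(I)=\beta\int_I\|z\|_\infty^2dt$. By (\ref{eq:lip}), $\|\mathcal N(z)\|_*\lesssim\|z\|_\infty^2\|z\|_*$. Duhamel's formula and Minkowski's inequality give
\[
Q(I)^{1/2}\lesssim\theta^{1/4}M^{-1/2}\sup_I\|z\|_*\,\big(1+Q(I)\big).
\]
As long as $\Lambda^{1/6}[z]\le\sqrt M$, continuity gives $Q(I)\le1$ for a small fixed $\theta$. Hence $Q([t_1,t])\le1+T/\theta$ for $t\le Tt_*$. Translates of $z$ also solve (\ref{eq:env}), so $[z(t)]\le[z(t_1)]e^{CQ([t_1,t])}$. The condition on $[z]$ therefore persists up to $Tt_*$, and $Q([t_1,Tt_*])\lesssim1$.

The flow of (\ref{eq:nls}) is continuous from $L^2$ to $C([0,T];L^2)\cap L^4([0,T];L^\infty)$, and it preserves Sobolev regularity \cite{Tsu}. Let $\psi^\eta$ be a solution with smooth compactly supported data within $\eta$ of $\kappa G$ in $L^2$. Put $z^\eta_n=\delta\psi^\eta((n-v_3t)/L,t/t_*)$. By Taylor's formula, its residual in (\ref{eq:env}) has norm at most $C_\eta(L^{-3}+\beta\delta^4)\sqrt M$. The time integral of this is $O_\eta(\Lambda^{-1}+\delta^2)\sqrt M=o(\sqrt M)$.

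Moreover, $\beta\int\|z^\eta\|_\infty^2dt$ is bounded uniformly for small $\eta$. Since $\beta t_1\to0$ and $t_1/t_*\to0$, Lemmas~\ref{lem:B} and \ref{lem:front} give $\|z-z^\eta\|\le(\eta+o(1))\sqrt M$ at $t_1$. By (\ref{eq:lip}) and Gronwall's inequality, $\|z-z^\eta\|\le C(\eta+o(1))\sqrt M$ up to $Tt_*$, with $C$ independent of $\eta$. Let $\beta\to0$ and then $\eta\to0$.
\end{proof}

The original breathers are far stronger than the pulse, and we have no description of them at times of order $t_*$. None is needed, because the pulse moves at almost the largest group velocity, $2$.

\begin{lemma}\label{lem:cone}
Let $R=ct_1$. For $t_1\le t\le Tt_*$, the norm of $u-\tilde u$ on the sites $n\ge2t-R$ is negligible.
\end{lemma}

\begin{proof}
We use a lattice form of Kato's smoothing identity \cite{Kato}. The sequence $y_n=(-i)^ne^{2it}u_n$ solves $\dot y_n=y_{n-1}-y_{n+1}-i\beta f(y_n)$, and likewise for $\tilde y$. Put
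\[
\lambda=t_*^{-1/3},\qquad W(x)=\log(1+e^{\lambda x}),\qquad W_n=W(n-2t-b),
\]
with a constant $b$ to be chosen. Note that $\lambda R$ is of order $\Lambda^{4/3}\ell$. Summation by parts gives
\begin{equation}\label{eq:kato}
\frac d{dt}\sum W_n|y_n|^2+\sum(W_{n+1}-W_n)|y_{n+1}-y_n|^2
=\sum(W_{n+1}-W_{n-1}-2W'_n)|y_n|^2\le\frac C{t_*}\sum W_n|y_n|^2,
\end{equation}
because $|W'''|\le\lambda^3W$. The nonlinearity drops out since $\bar yf(y)$ is real. The sums are finite because the flow preserves polynomially weighted $\ell^2$ spaces.

First take $b=t_1/2$. The weighted sum is negligible at $-t_0$, and hence at $t_1$. So $\sum_{n\ge3t_1}n|u_n(t_1)|^2$ is negligible.

Next take $b=-3R$ and start at $t_1$. The sites $n<2t_1-4R$ contribute $O(Pe^{-\lambda R})$. The other sites with $n<3t_1$ contribute $O(\lambda RM)$, by Lemmas~\ref{lem:B} and \ref{lem:front}. On the set $E_t=\{n\ge2t-2R\}$ we have $W_n\ge\lambda R$ and $W_{n+1}-W_n\ge\lambda/2$. Therefore (\ref{eq:kato}) gives
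\[
\sum_{E_t}|y_n|^2\lesssim M,\qquad\int_{t_1}^{Tt_*}\sum_{E_t}|y_{n+1}-y_n|^2\,dt\lesssim RM .
\]
On a half-line, $\sup|y_n|^2\le2\|y\|\,\|y_{\cdot+1}-y\|$. Hence
\begin{equation}\label{eq:sup}
\beta\int_{t_1}^{Tt_*}\sup_{E_t}|y_n|^2\,dt\lesssim\beta M\sqrt{Rt_*}\lesssim\Lambda\sqrt\ell .
\end{equation}
The same bound holds for $\tilde y$.

Finally, repeat the computation (\ref{eq:kato}) for $w=y-\tilde y$, with $b=-R$. Outside $E_t$ the weight is at most $e^{-\lambda R}$. By (\ref{eq:lip}),
\[
\frac d{dt}\sum W_n|w_n|^2\lesssim\Big[\frac1{t_*}+\beta\sup_{E_t}\big(|y_n|^2+|\tilde y_n|^2\big)\Big]\sum W_n|w_n|^2+\beta Pe^{-\lambda R}.
\]
At $t_1$ the sum is $O(Pe^{-\lambda R})$. By (\ref{eq:sup}), it stays below $C\beta t_*P\exp(C\Lambda\sqrt\ell-\lambda R)$. This is negligible, since $\Lambda^{4/3}\ell\gg\Lambda\sqrt\ell$ and $\Lambda$ grows like a power of $1/\beta$. On $n\ge2t-R$ the weight is at least $\log2$, and the lemma follows.
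\end{proof}

Since $2-v_3\le2\eps^2$, the sites with $Y\ge-\Lambda$ satisfy $n-2t\ge-(T+1)\Lambda L-1\ge-R$ for $t\le Tt_*$ and small $\beta$. Lemmas~\ref{lem:nls} and \ref{lem:cone} now complete the proof of Theorem~\ref{th:1}.

\section{Number of created breathers}

\begin{lemma}\label{lem:G}
The function $G$ is even, piecewise smooth, compactly supported and nonincreasing in $|Y|$. Inside its support it lies between two positive constants. Moreover $\int\kappa G\,dY=\frac\pi2p^{1/3}$.
\end{lemma}

\begin{proof}
Let $\rho=\sigma_1/\sigma_2\in(0,1)$ and $y=(1-\rho)Y$. Then $\sigma_2G(Y)=h(y)+h(-y)$, where
\[
h(y)=\int_{x_*}^{\pi/2}\frac{\cos^mx}{\cos^{m+1}x_1}\,dx,\qquad x_1=y+\rho x,\qquad x_*=\frac{|y|}{1\mp\rho}\quad(\pm y>0),
\]
and $h=0$ if $x_*\ge\pi/2$. Over this range $z=\cos x/\cos x_1$ decreases from $1$ to $0$, so
\[
h(y)=\int_0^1\frac{z^m\,dz}{\sin x-\rho z\sin x_1}.
\]
The denominator lies between $(1-\rho)\sqrt{1-z^2}$ and $2$, which gives both bounds. The two formulas show that $h$ is piecewise smooth.

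Differentiating the first formula and making the same substitution, we find for $\pm y>0$
\[
\pm h'(y)=\int_0^1(m+1)z^m\Big[\frac{\pm1}{\sin x\cot x_1-\rho\cos x}-\frac1{(1\mp\rho)\cos x_*}\Big]dz .
\]
We check that the bracket is nonpositive. If $y>0$, then $x_1=(1-\rho)x_*+\rho x\in(0,x]$. Concavity of the cosine gives $\sin x\cot x_1\ge\cos x_1\ge(1-\rho)\cos x_*+\rho\cos x$, as required. If $y<0$ and $x_1\ge0$, the first fraction is nonpositive. If $y<0$ and $x_1<0$, its reciprocal is $\sin x\cot|x_1|+\rho\cos x$. This equals $(1+\rho)\cos x_*$ at $x=x_*$, and its $x$-derivative is $\cos x\cot|x_1|+\rho\sin x\cot^2x_1\ge0$. This proves the monotonicity.

Finally, substituting $z=\cos x_2/\cos x_1$ at fixed $x_1$,
\[
(\sigma_2-\sigma_1)\int G\,dY=\iint\gamma=4\int_0^1z^m\int_0^{\pi/2}\frac{dx_1\,dz}{\sqrt{1-z^2\cos^2x_1}}=4K_m .
\]
By (\ref{eq:Pc}), $\kappa_c\int G\,dY=\pi/2$.
\end{proof}

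We use three known results about (\ref{eq:zs}). Here $a(\zeta)$ denotes the reciprocal of the transmission coefficient, whose zeros in the upper half-plane are the eigenvalues.
\begin{enumerate}
\item Let the potential be nonnegative, bounded, integrable, piecewise smooth and single-humped. Then the eigenvalues are imaginary and simple. Their number is the number of integers $j\ge1$ for which $(2j-1)\pi/2$ is less than the area of the potential \cite{KS}.
\item Suppose that $(1+|Y|)\psi(\cdot,0)\in L^2$ and that $a$ has no zero in the closed upper half-plane. Then $\|\psi(\cdot,\tau)\|_\infty=O(\tau^{-1/2})$ as $\tau\to\infty$ \cite[Sec.~3]{CP}.
\item The eigenvalues are conserved by the $L^2$ flow. Let $i\eta$ be a simple eigenvalue, with eigenfunction $J$ and ratio $\varrho=J_1/J_2$. The B\"acklund transformation $\tilde\psi=\psi+4\eta\varrho/(1+|\varrho|^2)$ commutes with the flow and multiplies $a$ by $(\zeta+i\eta)/(\zeta-i\eta)$ \cite{KT}.
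\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{th:2}]
The counts follow from Lemma~\ref{lem:G} and the first result.

We next exclude real zeros of $a$. Let $[-d,d]$ be the support of $G$. A real zero $\zeta$ gives a solution with $|J_1|^2+|J_2|^2=1$ and $J_2(-d)=J_1(d)=0$. From (\ref{eq:zs}), $(\operatorname{Im}\bar J_1J_2)'=\zeta(|J_1|^2)'/(\kappa G)$, so
\[
\zeta\int_{-d}^d\frac{(|J_1|^2)'}{G}\,dY=0 .
\]
The function $1/G$ is a positive constant plus a positive superposition of indicators of sets $\{y<|Y|<d\}$. The integral of $(|J_1|^2)'$ is $-1$ over $[-d,d]$. Over such a set it is $|J_1(-y)|^2-1-|J_1(y)|^2\le0$. Hence $\zeta=0$. But $a(0)=\cos(\pi p^{1/3}/2)\ne0$. The second result now gives (a).

For (b), the eigenfunction of $i\eta_1$ satisfies, at each time,
\[
J_1(Y)=-\int_0^\infty e^{-\eta_1y}(\psi J_2)(Y+y)\,dy,\qquad
J_2(Y)=-\int_0^\infty e^{-\eta_1y}(\bar\psi J_1)(Y-y)\,dy .
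\]
Suppose that every interval of length $1/\eta_1$ carried $\int|\psi|^2<\eta_1/3$. By the Cauchy--Schwarz inequality on each interval, these integral operators would have norm at most $3^{-1/2}(1-e^{-1})^{-1}<1$ on $L^\infty$. This would force $J=0$.

For (c), the transform $\tilde\psi$ has compactly supported initial data, and its function $a$ has no zero in the closed upper half-plane. Hence $b(\tau)=\|\tilde\psi(\cdot,\tau)\|_\infty+1/\tau\to0$. By (\ref{eq:zs}),
\[
\varrho'=2\eta_1\varrho+\psi+\bar\psi\varrho^2=-2\eta_1\varrho+\tilde\psi+\overline{\tilde\psi}\varrho^2,
\]
and $|\varrho|$ runs from $\infty$ to $0$ as $Y$ increases. In the range $b^{1/2}\le|\varrho|\le b^{-1/2}$ we have $\varrho'/\varrho=-2\eta_1+O(b^{1/2})$. For large $\tau$ this range is therefore crossed exactly once, and on it $\varrho=-(1+o(1))e^{i\theta-2\eta_1(Y-Y_0)}$. Outside it, both $\varrho/(1+|\varrho|^2)$ and the hyperbolic secant are $o(1)$. Substituting in $\psi=\tilde\psi-4\eta_1\varrho/(1+|\varrho|^2)$ gives (c).
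\end{proof}

\section{Effect of phase and thrust}\label{sec:phase}

The relative phase enters Theorem~\ref{th:1}(ii) only through $\Theta_3$. Shifting it by $\vartheta$ multiplies the emitted pulse by $e^{-im\vartheta}$ to leading order, and leaves the thresholds unchanged. On-site and inter-site collisions also have the same thresholds.

It remains to exhibit resonant pairs. Fix $q\in(0,\pi/2)$ and take $m$ large. For $q_2\in[q,q+2\pi/m]$, the first equation in (\ref{eq:res}) with $\eps=0$ gives
\[
q_1=\arccos\frac{m\cos q_2}{m+1}=q_2+O(1/m),
\]
which increases with $q_2$. Over this interval $(m+1)q_1+mq_2$ increases by more than $2\pi$, so the second equation holds somewhere. Resonant pairs thus accumulate at every symmetric pair $(q,q)$. How small $\beta$ must be depends on the pair.

\section{Conclusions}

We have shown that two kicked breathers of the saturable DNLS equation can create any prescribed number of solitons. At strong coupling, the thresholds $(2N-1)^3P_c$, the velocity and the emitted profile are all explicit. The mechanism has no counterpart in the continuous saturable equation. It needs three collinear points on the dispersion curve, and a parabola has none.

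Several questions are not settled here. The limit $\beta\to0$ is taken at fixed $T$, so we do not claim that the new breathers live for ever. The original breathers are followed only until $t_1$, although the result on the new ones holds whatever happens to them afterwards. Our count refers to the fast pulse alone. Finally, the stationary breather observed in \cite{CE}, for exactly symmetric collisions at $\beta=2$, lies outside our regime and still lacks a proof.

\end{document}
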